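\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\e}{\text{e}}
\newcommand{\cd}{\text{d}}
\newcommand{\ii}{\text{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\hp}{h_{\text{p}}}
\newcommand{\im}{\text{Im}\,}
\newcommand{\re}{\text{Re}\,}

\begin{document}

\title{Uniform error bounds in the mean field theory of ac-driven elastic interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The response of an elastic interface in a random medium to a time-dependent force is usually computed by expanding in the disorder strength $\eps$. For the mean field model at zero temperature, every order of this series is known to stay bounded in time. We prove that the series approximates the true mean velocity. The remainder of order $\eps^{2n}$ is at most $A^nn!\,\eps^{2n}$, with one constant $A$ for all times and all driving forces. Optimal truncation thus leaves an error that is exponentially small in $1/\eps^2$. Both the factor $n!$ and the power $1/\eps^2$ are shown to be sharp. For a large ac amplitude $h_0$ we also derive the scaling form of the harmonics in the lowest order. It gives the exponent $1/2$ in place of the conjectured value $0.6$.
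\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Domain walls in ferroic materials are pinned by impurities and are often probed with oscillating fields \cite{Kleemann}. Under a constant force such an interface undergoes a depinning transition, for which a detailed theory exists \cite{Wiese}. Under an ac force the transition is replaced by a velocity hysteresis \cite{GNP}, and one of the few analytic tools is the expansion in the disorder strength.

For the mean field model, Sch\"utze \cite{S1,S2} showed that the diagrams of this expansion which grow with time cancel in every order. This is a statement about the terms of a formal series. It does not estimate their size, and it does not relate them to the solution of the equation of motion. Such a relation is not obvious. Gaussian disorder of any strength contains rare regions with several metastable states. The expansion misses these regions, and their effect might accumulate over time.

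In this article we prove that the series is an asymptotic expansion of the true mean velocity, uniformly in time and in the driving force. We determine the growth of its terms and the scale of the error left by optimal truncation. The only small parameter needed is the ratio of disorder to elasticity, so the conditions on amplitude and frequency proposed in \cite{S1,S2} can be dropped. We also derive the decay law of the harmonics, which was conjectured there from numerical fits.

Several earlier works on constant forces are close to ours. Koplik and Levine \cite{KL} checked the cancellation of growing diagrams in low orders. Fisher \cite{Fisher} obtained the threshold force of the mean field model with a sinusoidal pinning force. For that model with Gaussian amplitudes, Cao, D\'emery and Rosso \cite{CDR} computed the series through $\eps^4$ and observed that it matches a numerical solution, except near a threshold $\sim\eps^4\e^{-1/2\eps^2}$ caused by rare defects. Our bounds prove the validity of the series in all orders, for arbitrary drives and for a class of correlators that includes theirs. The depinning transition of the present model was studied by Sch\"utze and Nattermann \cite{SN}. Le Doussal and Wiese \cite{LDW} related the quasi-static motion of a particle pulled by a spring to record statistics, an idea that we use for the threshold.

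Section \ref{sec:model} introduces the model and some a priori estimates. Section \ref{sec:pert} states and proves the error bound. In section \ref{sec:dc} we use constant forces to show that it is sharp, and section \ref{sec:ac} treats ac forces. Three technical steps are carried out in the appendices.

\section{\label{sec:model}The model}

We study the mean field equation of motion \cite{Fisher,S1}
\begin{equation}
\label{eq:eom}
\partial_tz=c\,[\av{z}-z]+h(t)+\eta\,g(z),\qquad z(0)=0 .
\end{equation}
The drive $h(t)$ is any piecewise continuous function and need not be bounded. The random force $g$ is Gaussian, with $\av{g}=0$ and $\av{g(z)g(z')}=\Delta(z-z')$, where $\Delta(0)=1$. We assume that $\Delta$ is not constant and is analytic in a strip around the real axis. The length $\ell$ is chosen such that this strip contains $|\im z|<10\ell$. The standard example is
\begin{equation}
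\label{eq:gauss}
\Delta(z)=\exp(-z^2/\ell^2).
\end{equation}
From now on we use units in which $c=\ell=1$. Forces and velocities are then measured in units of $c\ell$, and $\eta$ is replaced by
\[
\eps=\eta/(c\ell).
\]
We always take $|\eps|\le1/2$. We write $\lambda_2=-\Delta''(0)$, $\lambda_4=\Delta^{(4)}(0)$ and $\|X\|_p=\av{|X|^p}^{1/p}$. The letter $C$ denotes positive constants that depend only on $\Delta$ and may change from line to line.

Almost every realisation of $g$ is holomorphic for $|\im z|<5$ \cite{Belyaev}. We measure its size near a real point $x$ by
\begin{equation}
K(x)=3+\sup_{|\im z|\le3}\big(|g(z)|-|z-x|\big).
\end{equation}
This is a stationary process with $|K(x)-K(x')|\le|x-x'|$. Appendix \ref{app:basic} shows that, for some $\kappa>0$,
\begin{equation}
\label{eq:tail}
\av{\exp(\kappa K^2)}\le2 .
\end{equation}
Cauchy's estimate on circles of radius one gives
\begin{equation}
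\label{eq:cauchy}
|g^{(j)}(x+w)|\le j!\,\big[K(x)+|w|-2\big]\qquad(j\ge0,\ |\im w|\le2).
\end{equation}
In particular, $|g|$ and $|g'|$ are at most $K(x)$ on the disc of radius $2$ around $x$.

It is convenient to split $z=y+u$, where the deterministic path $y$ solves $\dot y=\av{z}-y+h(t)$ with $y(0)=0$. Let $Z(t)=\int_0^th(s)\,\cd s$ and $m=\av{u}$. The mean velocity is $v=\av{\dot z}=h+q$, where $q$ is the mean pinning force, and (\ref{eq:eom}) is equivalent to
\begin{align}
\label{eq:u}
\dot u&=-u+\eps g(y+u),\qquad u(0)=0,\\
\label{eq:y}
y(t)&=Z(t)+\int_0^tm(s)\,\cd s,\qquad m(t)=\int_0^t\e^{-(t-s)}q(s)\,\cd s,\\
\label{eq:q}
q&=\eps\av{g(y+u)-g(y)} .
\end{align}
In the last line we have subtracted $\av{g(y)}=0$. This system has a unique solution for all $t\ge0$ (appendix \ref{app:basic}).

For any real deterministic path $y$, equations (\ref{eq:cauchy}) and (\ref{eq:u}) give $\partial_t|u|\le-|u|/2+|\eps|K(y)$. Hence
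\begin{equation}
\label{eq:upath}
|u(t)|\le|\eps|\int_0^t\e^{-(t-s)/2}K(y(s))\,\cd s .
\end{equation}
The inequalities of Minkowski and Jensen then yield
\begin{equation}
\label{eq:umom}
\|u(t)\|_p\le2|\eps|\,\|K\|_p,\qquad \av{\exp[\kappa u(t)^2/(4\eps^2)]}\le2 .
\end{equation}
Since $|g(y+u)-g(y)|\le(K(y)+|u|)|u|$, we also have
\begin{equation}
\label{eq:apriori}
\|g(y+u)-g(y)\|_2\le4|\eps|\,\|K\|_4^2,\qquad |q(t)|\le4\eps^2\|K\|_4^2 .
\end{equation}
The bounds (\ref{eq:umom}) and (\ref{eq:apriori}) depend neither on $t$ nor on the drive.

\section{\label{sec:pert}Perturbation theory}

\subsection{The series and its remainder}

The correction $\zeta=z-Z$ obeys
\begin{equation}
\label{eq:zeta}
\zeta(t)=\eps\int_0^t\cd s\,\Big[\e^{-(t-s)}g(Z+\zeta)+\big(1-\e^{-(t-s)}\big)\av{g(Z+\zeta)}\Big].
\end{equation}
Expanding $g$ around $Z$ and iterating produces the series of \cite{S1},
\[
v(t)\sim h(t)+\sum_{n\ge1}\eps^{2n}v_{2n}(t).
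\]
Each coefficient is a finite sum of time integrals over derivatives of $\Delta$. The first one is
\begin{equation}
\label{eq:v2}
v_2(t)=\int_0^t\cd s\,\e^{-(t-s)}\Delta'[Z(t)-Z(s)] .
\end{equation}
Let $S_n=h+\sum_{j=1}^{n-1}\eps^{2j}v_{2j}$ denote the partial sums. Our main result is the following.

\emph{Uniform error bound:}\quad There is a constant $A$, depending only on $\Delta$, such that for every drive, every $t\ge0$, every $n\ge1$ and every real $|\eps|\le1/2$,
\begin{equation}
\label{eq:main}
|v_{2n}(t)|\le A^nn!,\qquad |v(t)-S_n(t)|\le A^nn!\,\eps^{2n}.
\end{equation}

The first inequality contains the regularity theorem of \cite{S1,S2}. The second concerns the true solution. If $A\eps^2\le1$, we may truncate at $n_*=\lfloor1/(A\eps^2)\rfloor$, where the bound is smallest. Since $n!/n^n\le2^{1-n}$, this gives
\begin{equation}
\label{eq:opt}
\sup_{t\ge0}|v(t)-S_{n_*}(t)|\le4\cdot2^{-1/(A\eps^2)} .
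\end{equation}

For the proof we construct, for each integer $L\ge1$, an auxiliary problem. It remembers only the last $L$ units of time and discards realisations in which the disorder exceeds a multiple of $\sqrt L$. Its solution is holomorphic in $\eps$ on a disc of radius $\sim L^{-1/2}$, and it differs from the true solution by ${\cal O}(\e^{-L/2})$ at all times. These two properties imply (\ref{eq:main}).

For use in section \ref{sec:dc} we treat the slightly more general drive $h(t)+\tau\eps^2$ with $\tau\in[-1,1]$. We keep $Z=\int_0^th$, so that the integrand in the formula for $y$ becomes $m+\tau\eps^2$. For (\ref{eq:main}) one only needs $\tau=0$.

\subsection{\label{sec:memory}A problem with finite memory}

Fix $t$. The number $y(t)-Z(t)$ is deterministic, so shifting $g$ by this amount leaves its distribution unchanged. After the shift, (\ref{eq:u}) reads
\begin{equation}
\label{eq:shift}
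\partial_su=-u+\eps g\big(Z(s)+\phi(s)+u\big),\qquad
\phi(s)=-\int_s^t\big[m(s')+\tau\eps^2\big]\cd s',
\end{equation}
and $q(t)=\eps\av{g(Z(t)+u(t))-g(Z(t))}$. The growing difference $y-Z$ now enters only through its recent increments. A formal version of this step is the resummation around the mean position in \cite{S1}.

Choose the constants
\begin{equation}
\label{eq:const}
B=\sqrt{2/\kappa},\qquad
\delta=\min\Big\{\frac1{8B},\frac1{10\|K\|_4}\Big\},\qquad
r_L=\frac{\delta}{\sqrt L}.
\end{equation}
Extend $h$ to negative times, periodically if it is periodic and by zero otherwise, and put $K_s=K(Z(s))$. Let $G$ be the event
\begin{equation}
\int_{t-j}^{t-j+1}K_s\,\cd s\le B\sqrt L\qquad\text{for all }j=1,\dots,L .
\end{equation}
It does not depend on $\eps$. By Jensen's inequality each of these time averages obeys (\ref{eq:tail}), however fast $Z$ moves. This is why our estimates are uniform in the drive. In particular,
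\begin{equation}
\label{eq:bad}
\text{Prob}(G^c)\le2L\,\e^{-2L}\le\e^{-L}.
\end{equation}

Now let $\eps$ be complex with $|\eps|<r_L$. Let $q$ be any complex measurable function of time with $\sup|q|\le1/(2L)$, and define $m$ and $\phi$ by (\ref{eq:y}) and (\ref{eq:shift}). Put $t_0=\max\{0,t-L\}$. On $[t_0,t]$ we have $|\phi|\le1/2+\delta^2\le1$.

On $G$, the integral of $|\eps|K_s$ over each of the $L$ unit intervals is at most $1/8$. Let $w$ solve the differential equation in (\ref{eq:shift}) with $|w(t_0)|\le1/2$. As long as $|w|\le1$, the bound (\ref{eq:cauchy}) gives
\begin{equation}
\label{eq:wbound}
|w(s)|\le|w(t_0)|+|\eps|\int_{t_0}^s\e^{-(s-s')}K_{s'}\,\cd s'\le|w(t_0)|+\frac38 ,
\end{equation}
because $1+\sum_{j\ge0}\e^{-j}<3$. So $w$ exists on all of $[t_0,t]$ and stays in the unit disc.

Let $\tilde w$ be a second such solution, belonging to $\tilde\phi$. Then
\[
\partial_s|w-\tilde w|\le(|\eps|K_s-1)\,|w-\tilde w|+|\eps|K_s\,|\phi-\tilde\phi| .
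\]
Since $|\eps|\int_s^tK_{s'}\cd s'\le(t-s+1)/8$, integration gives
\begin{equation}
\label{eq:stab}
|w-\tilde w|(t)\le2\e^{-(t-t_0)/2}|w-\tilde w|(t_0)
+2|\eps|\int_{t_0}^t\e^{-(t-s)/2}K_s\,|\phi-\tilde\phi|(s)\,\cd s .
\end{equation}

We take the solution with $w(t_0)=0$ and define
\begin{equation}
\Psi_L[q](t)=\eps\av{1_G\,\big[g(Z(t)+w(t))-g(Z(t))\big]} .
\end{equation}
We have $\av{K_tK_s}\le\av{K^2}$ and $|\phi-\tilde\phi|(s)\le(t-s)\sup|q-\tilde q|$. Therefore (\ref{eq:wbound}) and (\ref{eq:stab}) imply
\begin{align}
|\Psi_L[q]|&\le|\eps|^2\av{K^2}\le\frac1{100L},\\
\label{eq:contr}
|\Psi_L[q]-\Psi_L[\tilde q]|&\le8|\eps|^2\av{K^2}\sup|q-\tilde q|\le\frac12\sup|q-\tilde q| .
\end{align}
Thus $\Psi_L$ is a contraction of the ball $\sup|q|\le1/(2L)$, and it has a unique fixed point $q_L(t;\eps)$.

Every iterate of $q=0$ is holomorphic in $\eps$, because $G$ is independent of $\eps$ and $w$ depends holomorphically on parameters. The iteration converges uniformly, so $q_L(t;\eps)$ is holomorphic for $|\eps|<r_L$. It vanishes at $\eps=0$. It is even in $\eps$, since $g\to-g$ preserves both $K$ and the distribution of the disorder.

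\subsection{\label{sec:compare}Comparison with the full problem}

Let $\eps$ be real with $|\eps|<r_L$, and let $q$ be the true pinning force. By (\ref{eq:apriori}) and (\ref{eq:const}) we have $|q|\le1/(25L)$, so $\Psi_L[q]$ is defined. Fix $t$ and shift the disorder as above. The true displacement $u$ and the auxiliary one $w$ then solve the same equation on $[t_0,t]$. Their initial values differ only if $t_0=t-L>0$.

Let $G'$ be the part of $G$ on which $|u(t_0)|\le1/2$. By (\ref{eq:umom}),
\[
\text{Prob}\big(|u(t_0)|>1/2\big)\le2\e^{-\kappa/(16\eps^2)}\le2\e^{-8L}.
\]
Together with (\ref{eq:bad}), this shows that the complement of $G'$ has probability at most $2\e^{-L}$. On $G'$, the estimate (\ref{eq:stab}) gives $|u(t)-w(t)|\le\e^{-L/2}$. On the complement we use the Cauchy--Schwarz inequality with (\ref{eq:apriori}). Altogether,
\[
|q(t)-\Psi_L[q](t)|\le|\eps|\av{K}\e^{-L/2}
+|\eps|\big(4|\eps|\,\|K\|_4^2+\|K\|_2\big)\sqrt{2\e^{-L}}\le C\e^{-L/2}.
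\]
This holds for every $t$. The contraction property (\ref{eq:contr}) now gives
\begin{equation}
\label{eq:close}
\sup_{t\ge0}|q(t)-q_L(t;\eps)|\le C\e^{-L/2}\qquad(-r_L<\eps<r_L).
\end{equation}
The effect of the rare metastable regions on the velocity therefore does not accumulate. The step from (\ref{eq:close}) to (\ref{eq:main}) is an argument in complex analysis, which is given in appendix \ref{app:sum}.

\section{\label{sec:dc}Constant driving forces}

We now take $h(t)=h$ and $\eps>0$, and write the coefficients as $v_{2n}(t;h)$. They are smooth in $h$. They are odd in $h$, since $g(z)$ and $-g(-z)$ have the same distribution. Our aim is to show that (\ref{eq:main}) and (\ref{eq:opt}) are sharp up to the value of the constants.

\subsection{Growth of the coefficients}

We first bound the derivatives with respect to $h$. Apply (\ref{eq:main}) to the drive $h+\tau\eps^2$ and expand again in $\eps$. The coefficient of $\eps^{2n}$ in $q$ is the polynomial
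\[
Q_n(\tau)=\sum_{i=0}^{n-1}\frac{\tau^i}{i!}\,\partial_h^iv_{2(n-i)}(t;h).
\]
By appendix \ref{app:sum} it is bounded by $A^nn!$ on $[-1,1]$. On this interval Markov's inequality gives $\max|Q'|\le(\deg Q)^2\max|Q|$ for every polynomial $Q$. We apply it to $Q_{n+1}'(0)$ and $Q_{n+2}''(0)$. After enlarging $A$ once and for all, we obtain
\begin{equation}
\label{eq:deriv}
|\partial_hv_{2n}(t;h)|\le A^nn!,\qquad|\partial_h^2v_{2n}(t;h)|\le A^nn! .
\end{equation}

Next we compute the perturbative mobility in all orders. As an identity of formal power series,
\begin{equation}
\label{eq:mob}
1+\sum_{n\ge1}\eps^{2n}\lim_{t\to\infty}\partial_hv_{2n}(t;0)
=\Big[\sum_{n\ge0}(2n-1)!!\,(\lambda_2\eps^2)^n\Big]^{-1}.
\end{equation}
For $\Delta(z)=\cos z$ the bracket starts with $1+\eps^2+3\eps^4$, as found in \cite{CDR}.

To prove (\ref{eq:mob}), note that $y=0$ for $h=0$. The derivatives $Y=\partial_hy$ and $U=\partial_hu$ at $h=0$ obey
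\[
\dot u=-u+\eps g(u),\qquad \dot U=-U+\eps g'(u)(Y+U),\qquad \dot Y=1+\av{U}.
\]
By induction, each order of $u$, $U$ and $Y$ is a polynomial in $t$, $\e^{-t}$ and the $g^{(j)}(0)$. Deleting all terms with a factor $\e^{-t}$ commutes with products, time derivatives and averages. The remaining polynomials in $t$ thus solve the same equations, and on polynomials $1+\partial_t$ is invertible. The first equation then forces $u=u_0$, where $u_0=\eps g(u_0)$. With $b=\eps g'(u_0)$, the second gives
\[
U=\sum_{j\ge0}(-1)^j\,b\,(1-b)^{-j-1}\,\partial_t^jY .
\]

If $H$ is a polynomial in $g$ and its derivatives, Lagrange's inversion formula reads
\[
H(u_0)=H(0)+\sum_{j\ge1}\frac{\eps^j}{j!}\,\partial_z^{j-1}\big(g^jH'\big)(0).
\]
Total derivatives of stationary fields have zero mean. Hence $\av{H(u_0)}=\av{H}+\eps\av{gH'}=\av{H\,(1-\eps g')}$, and
\[
\dot Y=1+\sum_{j\ge1}(-1)^j\av{\eps g'(1-\eps g')^{-j}}\partial_t^jY .
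\]
The term $j=0$ has dropped out because $\av{g'}=0$. This equation determines $\dot Y$ order by order, and it is solved by the constant $1/\av{(1-\eps g')^{-1}}$. Since $\partial_hv=\dot Y+\ddot Y$ and $g'$ is Gaussian with variance $\lambda_2$, equation (\ref{eq:mob}) follows.

The number $(2n-1)!!$ counts the pairings of $2n$ points on a line. Each pairing splits uniquely into consecutive indecomposable blocks. So the right hand side of (\ref{eq:mob}) equals $1-\sum_{n\ge1}p_n(\lambda_2\eps^2)^n$, where $p_n$ counts the indecomposable pairings. These include all pairings that join the first point to the last, whence $p_n\ge(2n-3)!!\ge(n-1)!$.

If a function on the real line has $f(0)=0$ and $|f''|\le M$, then $|f|\ge f'(0)^2/(2M)$ at the point $|f'(0)|/M$. Applying this to $v_{2n}(t;\cdot)$ and letting $t\to\infty$, we conclude that
\begin{equation}
\label{eq:lower}
\sup_{h,t}|v_{2n}(t;h)|\ge\frac1{2n^2}\Big(\frac{\lambda_2^2}{A}\Big)^nn! .
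\end{equation}
The factor $n!$ in (\ref{eq:main}) is therefore sharp. For no $\eps\ne0$ does the series converge uniformly in $h$ and $t$.

\subsection{Pinning and the limit of accuracy}

In this subsection we assume in addition that $\Delta(z)\to0$ as $z\to\infty$. Let $\hp$ be the largest force for which (\ref{eq:eom}) has a static solution. Such a solution satisfies $z-\eps g(z)=x$ with $x=\av{z}+h$. The force $h=x-\av{z}$ is largest when every realisation occupies the leftmost root $z_-(x)$ \cite{Fisher}.

The event $x-z_-(x)\ge r$ means that $\max_{s\ge0}[-\eps g(x-r-s)-s]\ge r$ (cf. \cite{LDW}). Stationarity, reflection symmetry and $\av{g}=0$ thus give
\begin{equation}
\label{eq:record}
\hp=\Big\langle\max_{s\ge0}W(s)\Big\rangle,\qquad W(s)=\eps\,[g(s)-g(0)]-s .
\end{equation}
In appendix \ref{app:hp} we deduce that, as $\eps\to0$,
\begin{equation}
\label{eq:hp}
\hp=\frac{9\lambda_2^{5/2}}{2\pi\lambda_4^{1/2}}\;\eps^4\exp\Big(-\frac1{2\lambda_2\eps^2}\Big)\,[1+o(1)] .
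\end{equation}
The dependence on $\eps$ is the one known for the sinusoidal model \cite{CDR}. For the correlator (\ref{eq:gauss}) the result is $\hp\simeq(3\sqrt6/\pi)\,\eps^4\e^{-1/(4\eps^2)}$. For Gaussian disorder this rules out the form $\exp(-\text{const}/\eps)$ suggested in \cite{S1}.

A flat initial state is indeed pinned for $0<h<\hp$, as a no-passing argument \cite{Middleton} shows. For $x>0$, let $z_*(x)$ be the smallest $z\ge0$ with $z-\eps g(z)\ge x$. By (\ref{eq:cauchy}), both $z_*$ and $z_-$ lie within $K(x)$ of $x$, and they coincide unless $K(x)>x$. Hence $x-\av{z_*(x)}\to\hp$ as $x\to\infty$, and we can fix $x$ with $\av{z_*}+h<x$. As long as $\av{z}+h<x$, the velocity at $z_*$ is negative, so $z\le z_*$. This in turn keeps $\av{z}+h$ below $x$ by a fixed margin. Consequently $\av{z}$ is bounded above for all times, and $\liminf_{t\to\infty}v(t)\le0$.

The truncated series does not reproduce this. For $A\eps^2\le1/8$ and $n\le n_*$, the bound (\ref{eq:deriv}) gives
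\[
|S_n-h|\le h\sum_{j=1}^{n_*}(A\eps^2)^jj!\le hA\eps^2\sum_{j\ge1}j\,2^{1-j}\le h/2 .
\]
So $S_n\ge h/2$ at all times. Letting $h$ approach $\hp$ and recalling (\ref{eq:opt}), we obtain
\begin{equation}
\label{eq:twosided}
\frac{\hp}2\le\sup_{h,t}|v-S_{n_*}|\le4\cdot2^{-1/(A\eps^2)} .
\end{equation}
The lower bound also holds for every earlier truncation. By (\ref{eq:hp}), the logarithm of the uniform error is of exact order $-1/\eps^2$.

\section{\label{sec:ac}Oscillating driving forces}

\subsection{Range of validity and steady state}

For $h(t)=h_0\cos\omega t$, perturbation theory was argued in \cite{S1} to require both $\eta\ll c\ell$ and $h_0/\eta\gg\max\{c/\omega,1\}$, in the original units. The bounds (\ref{eq:main}) and (\ref{eq:opt}) contain neither $h_0$ nor $\omega$. The first condition therefore suffices, also for weak fields and in the adiabatic limit. After optimal truncation the error is small compared with $h_0$ unless $h_0$ is itself exponentially small in $1/\eps^2$.

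The same construction shows that a steady state is reached to this accuracy. For any periodic drive and $0<\eps<\delta$, there is a function $\bar v$ with the period of the drive such that
\begin{equation}
\label{eq:steady}
|v(t)-\bar v(t)|\le\e^{-t/4}+C\e^{-\delta^2/(2\eps^2)}\qquad(t\ge0).
\end{equation}

To see this, take $\tau=0$ and the largest $L$ with $\eps<r_L$. Repeat section \ref{sec:memory} on the whole time axis, with $t_0=t-L$ and with the integral for $m$ starting at $-\infty$. The estimates are unchanged. By stationarity of $g$, the new map commutes with a time shift by one period. Its unique fixed point $\bar q$ is therefore periodic.

Put $M=\sup_{0\le t\le T}\e^{t/4}|q_L(t)-\bar q(t)|$. For $0\le s\le t\le T$ we have
\[
|m-\bar m|(s)\le(\tfrac43M+1)\,\e^{-s/4},\qquad
|\phi-\bar\phi|(s)\le(t-s)(\tfrac43M+1)\,\e^{-s/4}.
\]
We apply (\ref{eq:stab}) on $[\max\{0,t-L\},t]$. The initial values agree for $t\ge L$ and differ by at most $3/8$ otherwise. With $\eps\|K\|_2\le1/10$, the result is
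\[
M\le\tfrac1{10}+\tfrac{32}{100}\,(\tfrac43M+1).
\]
Hence $M\le1$ for every $T$. Together with (\ref{eq:close}), this proves (\ref{eq:steady}) with $\bar v=h+\bar q$.

\subsection{Decay of the harmonics}

Let $h(t)=h_0\cos\omega t$ and take the correlator (\ref{eq:gauss}). Put $a=h_0/\omega$, $\nu=1/\omega$ and $\theta=\omega t$. At late times (\ref{eq:v2}) approaches
\begin{equation}
\label{eq:v2bar}
\nu\int_0^\infty\cd s\,\e^{-\nu s}\,\Delta'\big[2a\sin(s/2)\cos(\theta-s/2)\big]=\sum_Nc_N\e^{\ii N\theta}.
\end{equation}
By (\ref{eq:main}), the higher harmonics of the true velocity over a late period are $\eps^2c_N+{\cal O}(\eps^4)$, uniformly in $h_0$, $\omega$ and $N$. In \cite{S1}, numerical values of these coefficients were fitted by $|c_N|\sim\e^{-\alpha N}$ with $\alpha\propto h_0^{-\xi}$ and $\xi\simeq0.6$. This law cannot hold as $N\to\infty$: the function (\ref{eq:v2bar}) is entire in $\theta$, so $c_N$ decays faster than any exponential. The dependence on $h_0$ is as follows.

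\emph{Scaling form:}\quad Fix $\omega$. Let $h_0\to\infty$, and let $N$ be odd with $N/\sqrt a\to k\in(0,\infty)$. Then
\begin{equation}
\label{eq:scal}
\ii^Nh_0\,c_N\to-\coth(\pi\nu)\,\im I(k)-\ii\,\re I(k),\qquad
I(k)=\int_0^\infty\frac{\cd p}{\sqrt\pi}\exp\Big(-\frac{p^2}4+\frac{\ii k^2}{2p}\Big).
\end{equation}

To prove this, we do the $\theta$-integral first. It vanishes for even $N$. For odd $N$ it gives
\[
c_N=\frac{2\nu}{\pi}(-1)^{(N-1)/2}\int_0^\infty\cd s\,\e^{-\nu s-\ii Ns/2}
\int_0^{\pi/2}\cd\psi\,\sin(N\psi)\,\Delta'[2a\sin(s/2)\sin\psi].
\]
Apart from $\e^{-\nu s}$, the integrand has period $2\pi$ in $s$. We sum over the periods and combine the points $s=2\varphi$ and $s=2\pi-2\varphi$. This yields
\begin{equation}
\ii^Nc_N=\frac{4\nu}{\pi\sinh\pi\nu}\int_0^{\pi/2}\!\cd\varphi\,\sin[N\varphi+\ii\nu(\pi-2\varphi)]
\int_0^{\pi/2}\!\cd\psi\,\sin(N\psi)\,\Delta'(2a\sin\varphi\sin\psi).
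\end{equation}

Now substitute $\varphi=x/\sqrt a$ and $\psi=x'/\sqrt a$, and write $k_N=N/\sqrt a$. The first sine is bounded by $\cosh\pi\nu$. The $x'$-integral obeys two bounds. The argument of $\Delta'$ is monotonic in $x'$, so one integration by parts bounds the integral by $C/k_N$. This argument is also at least $8xx'/\pi^2$, and $|\sin k_Nx'|\le k_Nx'$, which gives the bound $Ck_N/x^2$. Dominated convergence therefore applies. The inner integral tends to
\[
\int_0^\infty\cd x'\sin(kx')\,\Delta'(2xx')=-\frac{\sqrt\pi\,p}{4x}\,\e^{-p^2/4},\qquad p=\frac k{2x},
\]
and the first sine tends to $\sin(kx+\ii\pi\nu)$. Changing the variable from $x$ to $p$ gives (\ref{eq:scal}).

The modulus of the limit lies between $|I(k)|$ and $\coth(\pi\nu)|I(k)|$. The integral $I$ is of the Abramowitz type \cite{AS}. To find its tail, rotate the contour to $p=k^{2/3}\e^{-\ii\pi/6}r$ with $r>0$. With $\Lambda=k^{4/3}\e^{-\ii\pi/3}$, Laplace's method at $r=1$ gives
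\[
I(k)=\sqrt{\frac\Lambda\pi}\int_0^\infty\cd r\,\exp\Big[-\Lambda\Big(\frac{r^2}4+\frac1{2r}\Big)\Big]
\simeq\frac2{\sqrt3}\,\e^{-3\Lambda/4}\qquad(k\to\infty).
\]
In the original units, the scaling function thus decays as
\begin{equation}
\label{eq:law}
\exp\Big[-\frac38\Big(\frac{N^2\omega\ell}{h_0}\Big)^{2/3}\Big],
\end{equation}
with an exponent that does not depend on $c$. At large amplitude, a slope of $\ln|c_N|$ against $N$, taken over a fixed range of $k$, scales as $h_0^{-1/2}$. The asymptotic exponent is therefore $\xi=1/2$.

\section{Conclusions}

For weak analytic Gaussian disorder, the mean field perturbation series is an asymptotic expansion of the true mean velocity, uniformly in time and in the driving force. In this uniform sense its terms grow like $n!$, and optimal truncation leaves an error exponentially small in $(c\ell/\eta)^2$. Pinning by rare regions prevents a better scale. A periodic drive produces a periodic response to the same kind of accuracy.

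Some questions remain open. We have not optimised $A$, so the two exponents in (\ref{eq:twosided}) differ by a constant factor. The scaling form (\ref{eq:scal}) is established for the order $\eps^2$ only. Finally, the proof uses the finite relaxation rate of the mean field model and does not cover interfaces of finite dimension.

\appendix

\section{\label{app:basic}Basic properties of the model}

\emph{Tail of $K$:}\quad Let $M_j$ be the maximum of $|g|$ on the rectangle $|\re z-j|\le1/2$, $|\im z|\le3$. The mean value inequality gives $M_0^2\le\pi^{-1}\int_R|g|^2$, where $R=[-3/2,3/2]\times[-4,4]$. On $R$, the value $g(z)$ is a complex Gaussian variable with bounded variance $\Delta(2\ii\,\im z)$. By Jensen's inequality, $\av{\exp(\kappa'M_0^2)}<\infty$ for some $\kappa'>0$. Since $K(0)\le4+\sup_j(M_j-|j|)$, we find for $r\ge0$
\[
\text{Prob}(K>4+r)\le C\sum_j\e^{-\kappa'(r+|j|)^2}\le C\e^{-\kappa'r^2}.
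\]
This proves (\ref{eq:tail}) for sufficiently small $\kappa$.

\emph{Existence and uniqueness:}\quad On $[0,T]$, equations (\ref{eq:u})--(\ref{eq:q}) define a map on the continuous real functions $q$ that obey (\ref{eq:apriori}). For these, $|y|$ is bounded by a deterministic constant $R_T$, and (\ref{eq:upath}) gives $|u|\le K(0)+R_T$. Thus $|g'|\le D=2K(0)+2R_T$ on the range of $z$. By Gronwall's lemma, the images of $q$ and $\tilde q$ differ at time $t$ by at most
\[
\av{D\e^{DT}}\sup_{s\le t}|y-\tilde y|(s)\le\av{D\e^{DT}}\int_0^t|q-\tilde q|\,\cd s .
\]
The average is finite by (\ref{eq:tail}), so Picard iteration yields a unique solution.

\emph{Expansion at fixed time:}\quad Let $\zeta_i$ be the formal coefficients generated by (\ref{eq:zeta}). We claim that $\zeta=\sum_{i\le j}\eps^i\zeta_i+{\cal O}(\eps^{j+1})$ in every norm $\|\cdot\|_p$, uniformly on $[0,T]$. Here the constants may depend on $j$, $p$ and $T$. For $j=0$ this follows from (\ref{eq:umom}) and (\ref{eq:apriori}).

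Assume the claim for $j$. By (\ref{eq:cauchy}), the Taylor polynomial of degree $j$ approximates $g(Z+\zeta)$ up to $(K(Z)+|\zeta|)|\zeta|^{j+1}$. H\"older's inequality then shows that $g(Z+\zeta)$ agrees with its formal expansion up to ${\cal O}(\eps^{j+1})$. The prefactor $\eps$ in (\ref{eq:zeta}) gives the claim for $j+1$. In particular, at fixed $t$ the $v_{2n}(t)$ are the asymptotic coefficients of $q(t)=\eps\av{g(Z+\zeta)}$.

\section{\label{app:sum}Completion of the proof of the error bound}

We use a telescoping argument of a kind familiar from Gevrey asymptotics \cite{Balser}, together with the two-constants theorem \cite{Ransford} in the following form. If $f$ is holomorphic in a disc centred at $0$, with $|f|\le1$ in the disc and $|f|\le\vartheta$ on its real diameter, then $|f|\le\vartheta^{1/3}$ on the disc of half the radius. Indeed, the harmonic measure of the diameter in the upper half of the unit disc is $1-\frac2\pi\arg\frac{1+z}{1-z}$, which exceeds $1/3$ for $|z|\le1/2$.

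Fix $t$, $\tau$ and the drive; no constant below depends on them. Put $q_0=0$ and $d_L=q_L-q_{L-1}$. Then $|d_L|\le1$ for $|\eps|<r_L$, and (\ref{eq:close}) gives $|d_L|\le C\e^{-L/2}$ on the real diameter. Hence $|d_L|\le C\e^{-L/6}$ for $|\eps|\le r_L/2$. Writing $d_L=\sum_{j\ge1}d_{L,j}\eps^{2j}$, we obtain from Cauchy's estimate
\begin{equation}
\label{eq:dLj}
|d_{L,j}|\le C\e^{-L/6}(4L/\delta^2)^j .
\end{equation}
Define $Q_j=\sum_Ld_{L,j}$. Since $L^j\le12^jj!\,\e^{L/12}$, the sum converges and
\begin{equation}
\label{eq:Qj}
|Q_j|\le C\,(48/\delta^2)^j\,j! .
\end{equation}

Now let $\eps\ne0$ be real and put $x_L=8L\eps^2/\delta^2$, so that $|d_{L,j}|\eps^{2j}\le C\e^{-L/6}(x_L/2)^j$. Let $L_0\ge0$ be the largest integer with $x_{L_0}\le1$. Then
\[
q-\sum_{j<n}Q_j\eps^{2j}=(q-q_{L_0})+\sum_{L\le L_0}\sum_{j\ge n}d_{L,j}\eps^{2j}
-\sum_{L>L_0}\sum_{j<n}d_{L,j}\eps^{2j}.
\]
Each inner sum is bounded by $C\e^{-L/6}x_L^n$, because $x_L\le1$ in the first case and $x_L>1$ in the second. By (\ref{eq:close}), or by (\ref{eq:apriori}) if $L_0=0$, the term $q-q_{L_0}$ obeys the same bound with $L=L_0+1$. Therefore
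\begin{equation}
\label{eq:rem}
\Big|q-\sum_{j<n}Q_j\eps^{2j}\Big|\le C\sum_{L\ge1}\e^{-L/6}x_L^n\le C\,(96/\delta^2)^n\,n!\,\eps^{2n}.
\end{equation}
Asymptotic coefficients are unique, so appendix \ref{app:basic} shows that $Q_j=v_{2j}(t)$ for $\tau=0$. Equations (\ref{eq:Qj}) and (\ref{eq:rem}) then prove (\ref{eq:main}). For general $\tau$, equation (\ref{eq:Qj}) is the bound used in section \ref{sec:dc}.

\section{\label{app:hp}The threshold force at weak disorder}

The running maximum of $W$ grows only at records, that is, at points $s$ with $W(s)\ge W(s')$ for all $s'\in[0,s]$. With $X_+=\max\{X,0\}$, equation (\ref{eq:record}) becomes
\[
\hp=\int_0^\infty\cd s\,\av{W'(s)_+\,1_{\rm rec}} .
\]
Fix $s$ and let $J=[g(s)-g(0)]/s$, whose variance is $\beta=2[1-\Delta(s)]/s^2$. Gaussian regression gives $g'(s')=\rho(s')J+R(s')$, where $R$ is independent of $J$. Put $\mu=\lambda_4/\lambda_2$. For $0\le s'\le s$ and $s\to0$, Taylor expansion yields
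\begin{align*}
\beta&=\lambda_2\big[1-\mu s^2/12+{\cal O}(s^4)\big],\\
\rho(s')&=1+\mu s^2/24-\mu(s'-s/2)^2/2+{\cal O}(s^4),\\
R(s')&=\chi\,(s'-s/2)+{\cal O}(s^2).
\end{align*}
The last line holds for almost every realisation, and $\chi=g''(0)$ has variance $\lambda_4$.

A record requires $\eps J\ge1$. We substitute $\eps J=1+\eps^2x$ and $s=\eps\sigma$, and define the rescaled slope
\[
\Theta_\eps(\sigma')=\frac{W'(\eps\sigma')}{\eps^2}=\frac{\rho(\eps\sigma')-1}{\eps^2}+x\rho(\eps\sigma')+\frac{R(\eps\sigma')}{\eps}.
\]
Then
\begin{equation}
\label{eq:hpint}
\frac{\hp\,\e^{1/(2\lambda_2\eps^2)}}{\eps^4}=\int_0^\infty\!\cd\sigma\int_0^\infty\!\frac{\cd x}{\sqrt{2\pi\beta}}
\exp\Big[-\frac{\beta^{-1}-\lambda_2^{-1}}{2\eps^2}-\frac x\beta-\frac{\eps^2x^2}{2\beta}\Big]
\av{\Theta_\eps(\sigma)_+1_{\rm rec}},
\end{equation}
where the average is over $R$. As $\eps\to0$, the function $\Theta_\eps$ converges uniformly on $[0,\sigma]$ to
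\[
\Theta(\sigma')=x+\mu\sigma^2/24+\chi(\sigma'-\sigma/2)-\mu(\sigma'-\sigma/2)^2/2 .
\]
The mean of $\Theta$ over $[\sigma',\sigma]$ is a concave function of $\sigma'$, with end values $x$ and $\Theta(\sigma)$. If both are positive, this mean is bounded away from zero, and the record condition holds for small $\eps$. So the indicator can be dropped in the limit.

To justify dominated convergence, note that $\beta<\lambda_2$ for $s>0$, by the spectral representation of $\Delta$, and that $\beta\le4/s^2$. Since $\Delta$ decays, $1-\Delta(s)$ is bounded below away from $s=0$. Moreover $\rho(s)=-s\Delta'(s)/[2-2\Delta(s)]$, with $\Delta'$ bounded. Combined with the expansions above, these facts give for all $s>0$
\[
\beta^{-1}-\lambda_2^{-1}\ge s^2/C,\qquad \beta^{-1}\le C(1+s^2),\qquad|\rho(s)-1|\le Cs^2 .
\]
Also $\|R(s)\|_2\le\|g'(s)-J\|_2\le Cs$. Hence $\|\Theta_\eps(\sigma)\|_2\le C(1+\sigma^2)(1+x)$, which allows us to take the limit inside the average. The integrand in (\ref{eq:hpint}) is bounded by a fixed polynomial times $\exp(-\sigma^2/C-x/\lambda_2)$. The limit of (\ref{eq:hpint}) is therefore
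\[
\frac1{2\pi\sqrt{\lambda_2\lambda_4}}\int_0^\infty\!\cd\sigma\int_0^\infty\!\cd x\int_{-\infty}^\infty\!\cd\chi\;
\Theta(\sigma)_+\,\e^{-E/\lambda_2},\qquad E=x+\frac{\mu\sigma^2}{24}+\frac{\chi^2}{2\mu}.
\]

We pass to the variables $E$ and $r_\pm=\pm\sigma/2-\chi/\mu$, for which $\cd x\,\cd\sigma\,\cd\chi=\mu\,\cd E\,\cd r_-\cd r_+$. Let $P(r)=Er-\mu r^3/6$, whose local maximum lies at $r_0=\sqrt{2E/\mu}$. Then $\Theta(\sigma)=P'(r_+)$, and the domain is given by $r_+>r_-$ and $P(r_+)>P(r_-)$. The $r_+$-integral equals $P(r_0)-P(r_-)$ for $-2r_0<r_-<r_0$ and vanishes otherwise. Next,
\[
\int_{-2r_0}^{r_0}[P(r_0)-P(r)]\,\cd r=\frac\mu6\int_{-2r_0}^{r_0}(r-r_0)^2(r+2r_0)\,\cd r=\frac{9E^2}{2\mu},
\]
which is the familiar quadratic onset of pinning by a marginally bistable defect \cite{Fisher,CDR}. Finally, $\int_0^\infty\frac92E^2\e^{-E/\lambda_2}\cd E=9\lambda_2^3$. This proves (\ref{eq:hp}).

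\begin{thebibliography}{99}

\bibitem{Kleemann} W. Kleemann, Annu. Rev. Mater. Res. \textbf{37}, 415 (2007).

\bibitem{Wiese} K. J. Wiese, Rep. Prog. Phys. \textbf{85}, 086502 (2022).

\bibitem{GNP} A. Glatz, T. Nattermann, and V. Pokrovsky, Phys. Rev. Lett. \textbf{90}, 047201 (2003).

\bibitem{S1} F. Sch\"utze, \emph{On mean field theory for ac-driven elastic interfaces exposed to disorder}, arXiv:0906.1908.

\bibitem{S2} F. Sch\"utze, \emph{Perturbation theory for ac-driven interfaces in random media}, Phys. Rev. E \textbf{81}, 051128 (2010), arXiv:0906.1917.

\bibitem{KL} J. Koplik and H. Levine, Phys. Rev. B \textbf{32}, 280 (1985).

\bibitem{Fisher} D. S. Fisher, Phys. Rev. B \textbf{31}, 1396 (1985).

\bibitem{CDR} X. Cao, V. D\'emery, and A. Rosso, \emph{Pinning by rare defects and effective mobility for elastic interfaces in high dimensions}, arXiv:1801.09167.

\bibitem{SN} F. Sch\"utze and T. Nattermann, \emph{Mean field theory for driven domain walls in disordered environments}, arXiv:1012.0667.

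\bibitem{LDW} P. Le Doussal and K. J. Wiese, Phys. Rev. E \textbf{79}, 051105 (2009), arXiv:0808.3217.

\bibitem{Belyaev} Yu. K. Belyaev, Theory Probab. Appl. \textbf{4}, 402 (1959).

\bibitem{Middleton} A. A. Middleton, Phys. Rev. Lett. \textbf{68}, 670 (1992).

\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions} (Dover, New York, 1972), Sec. 27.5.

\bibitem{Balser} W. Balser, \emph{Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations} (Springer, New York, 2000).

\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, Cambridge, 1995), Sec. 4.3.

\end{thebibliography}

\end{document}
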